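\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}

\title{The classification of Ollivier-Ricci idleness functions of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For any two degrees and any distance, we determine exactly which functions are the Ollivier-Ricci idleness function of a pair of vertices with these degrees and this distance. In particular we find all possible positions of the changes of slope. At distance $2$ there are at most $2$ linear parts, and for non-adjacent vertices of coprime degrees the possible positions correspond to the gaps of the numerical semigroup generated by the degrees. As an application we list all idleness functions of regular graphs.
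\end{abstract}

\section{Introduction and statement of results}

Ollivier's Ricci curvature \cite{Oll} compares the distance between two points with the transport distance between random walks started at them. On a graph the walk is allowed to rest with some probability $p$, the \emph{idleness}. Every pair of vertices therefore carries a whole function $p\mapsto\kappa_p$, its \emph{idleness function}. Lin, Lu and Yau \cite{LLY} proved that this function is concave and used its slope at $p=1$ to define a curvature $\kappa$.

In \cite{BCLMP}, Bourne, Cushing, Liu, M\"unch and Peyerimhoff showed that the idleness function of an edge with degrees $a\ge b$ has at most $3$ linear parts. They also showed that it is linear on $[0,\frac1{\ell+1}]$ and on $[\frac1{a+1},1]$, where $\ell=\operatorname{lcm}(a,b)$. In \cite{CK}, Cushing and Kamtue obtained the bound of $3$ parts for non-adjacent vertices. For such pairs they proved that the slope can change only where $\frac p{1-p}$ is a multiple of $\frac1\ell$ not exceeding $1-\frac1a-\frac1b$, and they gave sharp examples with $a=b$ at distance $3$. Hehl \cite{H1,H2} computed $\kappa_0$ and $\kappa$ at edges of regular graphs in terms of optimal assignments. Parts of the theory have been carried over to weighted graphs by Liu and Yang \cite{LY} and to hypergraphs by Xia \cite{Xia}, and Mijailovic and Petrache \cite{MP} found counting formulas for $\kappa$ at non-adjacent pairs under conditions on their neighbourhoods.

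The structure theorems of \cite{BCLMP,CK} give necessary conditions for a function to be an idleness function. We replace them by conditions which are necessary and sufficient, for all degrees and all distances.

All graphs $G=(V,E)$ are simple, connected and locally finite, with combinatorial distance $d$. We say that a pair of distinct vertices $x,y$ has \emph{type} $(a,b,\delta)$ if $x$ has degree $a$, $y$ has degree $b$ and $d(x,y)=\delta$. By symmetry we always assume $a\ge b$. Let $\mu_x^p$ be the probability measure which gives mass $p$ to $x$ and spreads the rest evenly over the neighbours of $x$. With $W_1$ denoting the Wasserstein distance,
\[
\kappa_p(x,y)=1-\frac{W_1(\mu_x^p,\mu_y^p)}{\delta},\qquad \kappa(x,y)=\lim_{p\to1}\frac{\kappa_p(x,y)}{1-p}.
\]
Our formulas are simplest after a change of variable. The \emph{profile} of the pair is the function $h:[0,\infty)\to\mathbb R$ given by
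\[
h(t)=\frac{\delta\,\kappa_p(x,y)}{1-p},\qquad t=\frac p{1-p}.
\]
It determines the idleness function, and the linear parts of the two functions correspond to each other. Writing $s_+=\max\{s,0\}$, we will see in Section \ref{sec:prop} that
\begin{equation}\label{eq:shape}
h(t)=\delta\kappa-(t_1-t)_+-(t_2-t)_+
\end{equation}
for unique numbers $t_1\ge t_2\ge0$. The idleness function changes slope precisely at the points $\frac{t_r}{1+t_r}$ with $t_r>0$.

\medskip\noindent
{\bf Examples:}\quad The edges of the cycles $C_3$, $C_4$, $C_5$ and $C_6$ have the profiles
\[
\tfrac12+\min\{2t,1\},\qquad \min\{2t,1\},\qquad\min\{t,\tfrac12\},\qquad 0 .
\]
For a pair of type $(3,3,2)$, let $x$ have neighbours $z,z',u$, let $y$ have neighbours $z,z',v$, and add the edges $uz'$ and $zv$. The profile of $x,y$ is then $\min\{1+t,\frac43\}$.

\medskip
Our main result lists all profiles. The parameters $i,k,m,P,Q,\alpha,\beta$, with or without indices, are integers.

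\begin{theorem}\label{main}
Let $a\ge b\ge1$ and $\delta\ge1$. The profiles of pairs of type $(a,b,\delta)$ are exactly the following functions, and each of them occurs in a finite graph.
\begin{enumerate}[(i)]
\item For $\delta=1$, the functions
\[
h(t)=\frac ma+\min\{2t,\;t+s_2,\;s_1+s_3\},\qquad s_r=\frac{i_r}a-\frac{k_r}b,
\]
where $1\le i_1\le i_2\le i_3\le a$, $\;0\le k_1\le k_2\le k_3\le b-1$ and
\begin{gather}
s_2\le\min\{s_1,s_3\},\qquad s_1+s_3-s_2\le\frac1a,\label{eq:s}\\
0\le m\le b-1-k_2+\min\{i_2-i_1,\,k_2-k_1\}.\label{eq:m}
\end{gather}
In both directions, $m$ can be taken to be the number of triangles containing the edge.

\item For $\delta\ge3$, the functions
\begin{equation}\label{eq:long}
h(t)=2-\frac Pa-\frac Qb-\sum_{r=1}^2\Big(1-\frac{i_r}a-\frac{k_r}b-t\Big)_+,
\end{equation}
where $1\le i_r\le a$, $\;1\le k_r\le b$, $\;0\le P\le i_1+i_2-2$ and $0\le Q\le k_1+k_2-2$.

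\item For $\delta=2$, the constants $2-\frac Pa-\frac Qb$ with
\begin{equation}\label{eq:const}
0\le P\le2a-2,\qquad0\le Q\le2b-2,\qquad bP\ge(a-b)\max\{1,b-Q\},
\end{equation}
together with the functions
\[
h(t)=2-\frac Pa-\frac Qb-(\tau-t)_+,\qquad\tau=1-\frac ia-\frac kb>0,
\]
for which there are $1\le\alpha_1\le i$, $\;0\le\alpha_2\le a-i$, $\;0\le\beta_1\le b-k$, $\;1\le\beta_2\le k$ satisfying $\alpha_2+\beta_1\ge1$ and
\begin{gather}
\frac{\alpha_1-\beta_1}a\le\frac{b-k-\beta_1}b,\qquad
\frac{\alpha_2-\beta_2}a\le\frac{k-\beta_2}b,\qquad
\frac{\beta_1-\alpha_1}b\le\frac{i-\alpha_1}a,\label{eq:hall}\\
\begin{aligned}
a-\alpha_1-\alpha_2&\le P\le a+i-2\alpha_1-\alpha_2,\\
b-\beta_1-\beta_2&\le Q\le b+k-\beta_1-2\beta_2.
\end{aligned}\label{eq:PQ}
\end{gather}
\end{enumerate}
\end{theorem}

\begin{rem}\label{rem:old}
In (i) we have $t_1=(s_1+s_3-s_2)_+$ and $t_2=(s_2)_+$. These are multiples of $\frac1\ell$ in $[0,\frac1a]$, which recovers the main theorem of \cite{BCLMP}. Condition \eqref{eq:m} shows how triangles restrict them further. For instance, $m=b-1$ forces $k_1=0$ and hence $t_1=\frac1a$.
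\end{rem}

To describe the possible changes of slope, put
\[
\Lambda=\tfrac1\ell\Z\cap\big(0,\tfrac1a\big],\qquad
\Gamma=\Big\{1-\frac ia-\frac kb:\ i,k\ge1\Big\}\cap(0,1).
\]

\begin{corollary}\label{cor:crit}
Numbers $t_1\ge t_2\ge0$ occur in \eqref{eq:shape} for some pair of type $(a,b,\delta)$ if and only if
\[
\begin{cases}
t_1=t_2=\frac1a,&\text{for }\delta=1,\ b=1,\\
t_1,t_2\in\Lambda\cup\{0\},&\text{for }\delta=1,\ b\ge2,\\
t_1\in\Gamma\cup\{0\}\text{ and }t_2=0,&\text{for }\delta=2,\\
t_1,t_2\in\Gamma\cup\{0\},&\text{for }\delta\ge3.
\end{cases}
\]
In particular, at distance $2$ the idleness function has at most $2$ linear parts.
\end{corollary}

For coprime $a,b\ge2$ it is classical that $ab\,\Gamma$ consists of the $\frac12(a-1)(b-1)$ positive integers which are not non-negative integer combinations of $a$ and $b$. Thus only about half of the $ab-a-b$ positions allowed by \cite{CK} occur. For $(a,b)=(5,3)$ these are $t=\frac1{15},\frac2{15},\frac4{15},\frac7{15}$.

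It was asked in \cite{BCLMP} whether an edge can have $\kappa_0<0<\kappa$. Hehl \cite{H1} constructed such edges and showed that regular graphs have none. We can say for which degrees they exist.

\begin{corollary}\label{cor:sign}
If $\kappa_0(x,y)<0$, then the idleness function of $x,y$ has at most $2$ linear parts. An edge with degrees $a\ge b$ and $\kappa_0<0<\kappa$ exists if and only if $b$ does not divide $a$.
\end{corollary}

For equal degrees the auxiliary parameters can be eliminated, and the whole graph can be made regular.

\begin{corollary}\label{cor:reg}
Let $D\ge2$. The profiles of pairs at distance $\delta$ in $D$-regular graphs are exactly the functions \eqref{eq:shape} for which $N=D\delta\kappa$, $j_1=Dt_1$ and $j_2=Dt_2$ are integers as in the following table.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|l|l}
\delta&(j_1,j_2)&N\\\hline
1&(0,0)&4-2D\le N\le D-2\\
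&(1,0)&3-D\le N\le D-1\\
&(1,1)&2\le N\le D+1\\\hline
2&(0,0)&4-2D\le N\le 2D\\
&(j,0),\ 1\le j\le D-2&5-D+j\le N\le 2D-2j\\\hline
\ge3&(0,0)&4-2D\le N\le 2D\\
&(j,0),\ 1\le j\le D-2&4-D+j\le N\le 2D\\
&1\le j_2\le j_1\le D-2&4+j_1+j_2\le N\le 2D
\end{array}
\]
In particular, edges of $D$-regular graphs have exactly $6D-8$ different idleness functions.
\end{corollary}

The rows with $\delta=1$ can also be derived from the formulas in \cite{H1,H2}. For $D=2$ they give the four profiles of cycles listed above.

Section \ref{sec:def} fixes notation, and Section \ref{sec:prop} shows that a profile is always computed by three nested potentials. The three parts of Theorem \ref{main} are proved in Sections \ref{sec:edge}, \ref{sec:long} and \ref{sec:two}. In each case we obtain the conditions by counting level sets of these potentials, and then build a graph around prescribed potentials. The corollaries are proved in Section \ref{sec:app}, and Section \ref{sec:open} contains two open questions.

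\section{Definitions and notation}\label{sec:def}

Fix a pair $x,y$ of type $(a,b,\delta)$. Let $X$ and $Y$ be the sets of neighbours of $x$ and $y$, and let $\one_S$ be the indicator function of $S\subset V$. Dividing $\mu_x^p$ and $\mu_y^p$ by $1-p$ gives
\[
\nu_x^t=t\one_{\{x\}}+\tfrac1a\one_X,\qquad\nu_y^t=t\one_{\{y\}}+\tfrac1b\one_Y.
\]

\begin{definition}
A \emph{transport plan} at $t\ge0$ is a map $\pi:V\times V\to[0,\infty)$ with marginals $\nu_x^t$ and $\nu_y^t$. It is \emph{optimal} if it minimises $\sum_{u,v}\pi(u,v)d(u,v)$. The minimum is $W_1(\nu_x^t,\nu_y^t)$, so that $h(t)=\delta(1+t)-W_1(\nu_x^t,\nu_y^t)$.
\end{definition}

\begin{definition}
For $\phi:V\to\mathbb R$ and $t\in\mathbb R$ let $F(\phi)=\frac1a\sum_{u\in X}\phi(u)-\frac1b\sum_{v\in Y}\phi(v)$ and
\[
h_\phi(t)=\delta(1+t)-\sum_{w\in V}\phi(w)\big(\nu_x^t(w)-\nu_y^t(w)\big)
=\big(\delta-\phi(x)+\phi(y)\big)t+\delta-F(\phi).
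\]
A $1$-Lipschitz function $\phi$ is called a \emph{potential}. It is \emph{optimal} at $t\ge0$ if $h_\phi(t)=h(t)$. A pair $(u,v)$ is \emph{tight} for $\phi$ if $\phi(u)-\phi(v)=d(u,v)$.
\end{definition}

\begin{theorem}[Kantorovich duality and complementary slackness \cite{Vill}]\label{thm:dual}
For $t\ge0$, $h(t)$ is the minimum of $h_\phi(t)$ over all potentials $\phi$. A transport plan $\pi$ and a potential $\phi$ are both optimal if and only if every pair $(u,v)$ with $\pi(u,v)>0$ is tight for $\phi$.
\end{theorem}

As in \cite{BCLMP,CK}, the minimum may be restricted to integer-valued potentials. Indeed $\phi=\int_0^1\lfloor\phi+\theta\rfloor\,d\theta$, and each $\lfloor\phi+\theta\rfloor$ is again a potential. Adding a constant does not change $h_\phi$, so it suffices to consider the classes
\[
\A_j=\{\phi:V\to\Z\ :\ \phi\text{ is $1$-Lipschitz},\ \phi(x)=\delta-j,\ \phi(y)=0\},\qquad0\le j\le2\delta.
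\]
The class $\A_j$ contains $\min\{d(\cdot,y),\,\delta-j+d(\cdot,x)\}$, so it is non-empty. It gives rise to finitely many functions $h_\phi$, all of slope $j$. We call $\phi\in\A_j$ \emph{maximal} if it maximises $F$ over $\A_j$.

In our constructions, a \emph{link} of length $L\ge1$ between $u$ and $v$ is a path of length $L$ whose interior vertices are new. Functions are extended to links by linear interpolation. The extension is $1$-Lipschitz along the link whenever $|\phi(u)-\phi(v)|\le L$.

\section{Properties of the idleness function}\label{sec:prop}

The first lemma is contained in \cite{BCLMP,CK}, except for its statement about distance $2$.

\begin{lemma}\label{lem:slopes}
The profile $h$ is concave and piecewise linear with slopes in $\{0,1,2\}$. If $\delta=2$, its slopes lie in $\{0,1\}$.
\end{lemma}

\begin{proof}
The function $h$ is the minimum of finitely many linear functions $h_\phi$ with $\phi\in\A_j$, $0\le j\le2\delta$. This settles the case $\delta=1$. Let $\delta\ge2$ and let $\phi\in\A_j$ be optimal at some $t>0$. By \cite[Lemma 4.1]{BCLMP} there is an optimal plan $\pi$ with $\pi(z,z)=\nu_x^t(z)$ whenever $\nu_x^t(z)\le\nu_y^t(z)$. Since $a\ge b$, no mass leaves a vertex of $X\cap Y$. Hence $y$ receives mass from $x$ or from some $u\in X\setminus Y$. In the first case $j=0$. In the second case
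\[
\delta-j=\phi(x)\ge\phi(u)-1=d(u,y)-1\ge\max\{\delta-1,2\}-1,
\]
so that $j\le\min\{2,\delta-1\}$.
\end{proof}

Cushing and Kamtue \cite{CK} estimate the changes of slope by adding an indicator function to a maximal potential. The next lemma shows that this can be done without losing maximality, which turns such estimates into identities. Its first step is a standard exchange argument of discrete convex analysis (see \cite{Mur}), and its second step is the halving argument of \cite[Section 5]{BCLMP}.

\begin{lemma}\label{lem:nested}
Let $\phi_2\in\A_2$ be maximal. There are sets $S_1,S_2\subset V$, each containing $x$ but not $y$, such that
\[
\phi_1=\phi_2+\one_{S_2}\in\A_1\qquad\text{and}\qquad\phi_0=\phi_1+\one_{S_1}\in\A_0
\]
are maximal. For $r=1,2$ we have
\begin{equation}\label{eq:tau}
h_{\phi_r}(t)=h_{\phi_{r-1}}(t)+t-\tau_r,\qquad\text{where }\ \tau_r=1-\frac{|X\cap S_r|}a-\frac{|Y\setminus S_r|}b.
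\end{equation}
Moreover $\tau_1\ge\tau_2$, and for $t\ge0$
\begin{equation}\label{eq:min}
h(t)=\min_{0\le r\le2}h_{\phi_r}(t)=\delta-F(\phi_0)-(\tau_1-t)_+-(\tau_2-t)_+.
\end{equation}
\end{lemma}

\begin{proof}
Let $j\in\{0,1\}$ and let $\psi\in\A_{j+1}$ and $\phi\in\A_j$ be maximal. The functions $\phi'=\max\{\phi,\psi\}\in\A_j$ and $\min\{\phi,\psi\}\in\A_{j+1}$ have sum $\phi+\psi$. As $F$ is linear, both are maximal. In the same way $\phi''=\min\{\phi',\psi+1\}\in\A_j$ and $\max\{\phi'-1,\psi\}\in\A_{j+1}$ have sum $\phi'+\psi$, so $\phi''$ is maximal. Since $\psi\le\phi''\le\psi+1$, the difference $\phi''-\psi$ is the indicator function of a set, which contains $x$ but not $y$. Applying this with $j=1$ and then with $j=0$ gives $\phi_1$ and $\phi_0$. Equation \eqref{eq:tau} holds because $F(\one_{S_r})=-\tau_r$.

The floor and the ceiling of $\frac12(\phi_0+\phi_2)$ lie in $\A_1$ and have sum $\phi_0+\phi_2$. Hence $F(\phi_0)+F(\phi_2)\le2F(\phi_1)$, that is, $\tau_1\ge\tau_2$. The first equality in \eqref{eq:min} follows from Lemma \ref{lem:slopes}, and the second from \eqref{eq:tau} and $\tau_1\ge\tau_2$.
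\end{proof}

This proves \eqref{eq:shape}, with $t_r=(\tau_r)_+$. It also shows that $\phi_{r-1}$ and $\phi_r$ are both optimal at $\tau_r$ whenever $\tau_r>0$.

\section{Idleness functions of edges}\label{sec:edge}

In this section $\delta=1$, so $y\in X$ and $x\in Y$. We put $m=|X\cap Y|$. One of the three potentials can then be written down in every graph.

\begin{lemma}\label{lem:phi2}
The function $\phi_2=-\one_Y$ is maximal in $\A_2$, and $h_{\phi_2}(t)=2t+\frac ma$.
\end{lemma}

\begin{proof}
Clearly $-\one_Y\in\A_2$ and $F(-\one_Y)=1-\frac ma$. Every $\phi\in\A_2$ satisfies $\phi\le0$ on $X$ and $\phi\ge-1$ on $Y$. The coefficient of $\phi(w)$ in $F(\phi)$ is positive for $w\in X\setminus Y$ and, as $a\ge b$, non-positive for $w\in Y$. So $F(\phi)\le F(-\one_Y)$.
\end{proof}

At $t=0$ this gives the bound $\kappa_0\le\frac ma$ of Jost and Liu \cite{JL}.

\begin{proof}[Proof of Theorem \ref{main}(i)]
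\emph{Necessity.} Apply Lemma \ref{lem:nested} to $\phi_2=-\one_Y$. Give each vertex the \emph{label}
\[
\lambda=1+\one_{S_1}+2\cdot\one_{S_2}\in\{1,2,3,4\},
\]
so that $\lambda(y)=1$ and $\lambda(x)=4$. For $r=1,2,3$ let $B_r=\{\lambda\le r\}$, $i_r=|X\cap B_r|$ and $k_r=|Y\cap B_r|$. These numbers are ordered as required, and $s_r=F(\one_{B_r})$. We have
\begin{equation}\label{eq:edgepot}
\phi_1=1-\one_Y-\one_{B_2},\qquad\phi_0=2-\one_Y-\one_{B_1}-\one_{B_3},
\end{equation}
and therefore
\begin{equation}\label{eq:edgelines}
h_{\phi_1}(t)=\frac ma+t+s_2,\qquad h_{\phi_0}(t)=\frac ma+s_1+s_3.
\end{equation}
By \eqref{eq:min}, $h$ has the stated form.

To prove \eqref{eq:s}, consider $\psi_r=1-\one_Y-\one_{B_r}$ for $r=1,3$. This function vanishes at $x$ and $y$ and takes values in $\{-1,0,1\}$. Suppose $\psi_r(u)=1$ and $\psi_r(v)=-1$. Then $u\notin Y$, $v\in Y$ and $\lambda(u)>\lambda(v)$. So the values of $\phi_0+\phi_1=\lambda-1-2\cdot\one_Y$ at $u$ and $v$ differ by at least $3$, and $u,v$ are not adjacent. Thus $\psi_r\in\A_1$, and the maximality of $\phi_1$ gives $s_2\le s_r$. Next, $\phi_1$ takes only the values $-1$ and $0$ on $Y$, so $\phi_1+1-\one_{\{y\}}\in\A_0$. The maximality of $\phi_0$ gives $F(\phi_0)\ge F(\phi_1)-\frac1a$, which is $s_1+s_3-s_2\le\frac1a$.

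Finally, a vertex $z\in X\cap Y$ has $\phi_0(z)\ge\phi_0(x)-1=0$, so its label is not $1$. At most $\min\{i_2-i_1,k_2-k_1\}$ such vertices have label $2$. The others lie in $Y\setminus(B_2\cup\{x\})$, which has $b-1-k_2$ elements. This proves \eqref{eq:m}.

\emph{Sufficiency.} Let the parameters be given. Take disjoint sets $X$ and $Y$ of sizes $a$ and $b$. Assign labels $\lambda\in\{1,2,3,4\}$ so that $i_r$ elements of $X$ and $k_r$ elements of $Y$ have label at most $r$. Choose $y\in X$ of label $1$ and $x\in Y$ of label $4$. By \eqref{eq:s} we have $s_2\le s_3\le\frac1a$. Together with $a\ge b$ this gives
\[
i_3-i_2\ge k_3-k_2,\qquad a-i_3\ge b-1-k_3.
\]
By \eqref{eq:m} we can therefore identify $m$ elements of $Y\setminus\{x\}$ of labels at least $2$ with distinct elements of $X$ of the same labels.

Join $x$ to all of $X$ and $y$ to all of $Y$. For $u\in X\setminus(Y\cup\{y\})$ and $v\in Y\setminus\{x\}$, add a link of length $1$ if $\lambda(u)=\lambda(v)$, and a link of length $2$ if $\lambda(u)=\lambda(v)+2$. The edge $xy$ then has degrees $a,b$ and lies in $m$ triangles. Define $\phi_0$ and $\phi_1$ by \eqref{eq:edgepot}. The values of $(\phi_0,\phi_1)$ are as follows.
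\[
\begin{array}{c|cccc}
\lambda&1&2&3&4\\\hline
X\setminus Y&(0,0)&(1,0)&(1,1)&(2,1)\\
Y&(-1,-1)&(0,-1)&(0,0)&(1,0)
\end{array}
\]
Both functions drop by exactly $L$ along each link of length $L$. They are $1$-Lipschitz on the edges at $y$, and also on the edges at $x$, since no vertex of $X\cap Y$ has label $1$. So $\phi_0\in\A_0$, $\phi_1\in\A_1$, and \eqref{eq:edgelines} holds. By Lemmas \ref{lem:slopes} and \ref{lem:phi2}, it remains to show that $\phi_0$ and $\phi_1$ are maximal.

Put $\tau=s_1+s_3-s_2$, which may be negative, and consider the signed measure $\sigma=\nu_x^\tau-\nu_y^\tau$. Since $\tau\le\frac1a\le\frac1b$, we have $\sigma\ge0$ on $X\setminus Y$ and $\sigma\le0$ on $Y$. Since $\sigma(B_r)=s_r-\tau$, the four label classes have total masses
\[
-(s_3-s_2),\qquad-(s_1-s_2),\qquad s_3-s_2,\qquad s_1-s_2.
\]
We can thus transport the positive part of $\sigma$ to its negative part by moving mass $s_3-s_2\ge0$ from label $3$ to label $1$, mass $s_1-s_2\ge0$ from label $4$ to label $2$, and all remaining mass within its own class. Every pair $(u,v)$ used has $u\in X\setminus Y$, $v\in Y$ and $\lambda(u)-\lambda(v)\in\{0,2\}$. If $u=y$ or $v=x$, the labels are equal and $u,v$ are adjacent. Otherwise $u$ and $v$ are linked. In either case $(u,v)$ is tight for $\phi_1$.

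Hence the cost of this transport equals $\sum_w\phi_1(w)\sigma(w)$, while it is at least $\sum_w\psi(w)\sigma(w)$ for every potential $\psi$. In other words,
\[
h_\psi(\tau)\ge h_{\phi_1}(\tau)=h_{\phi_0}(\tau).
\]
Taking $\psi\in\A_1$ and $\psi\in\A_0$ shows that $\phi_1$ and $\phi_0$ are maximal.
\end{proof}

\section{Idleness functions at distance at least three}\label{sec:long}

We start with some notation and a lemma which apply to all $\delta\ge2$. Take $\phi_r$, $S_r$ and $\tau_r$ from Lemma \ref{lem:nested}, and let $n\in\{0,1,2\}$ be the number of indices $r$ with $\tau_r>0$. Put
\[
I_r=X\cap S_r,\quad K_r=Y\setminus S_r\quad\text{for }r\le n,\qquad\quad I_r=X,\quad K_r=Y\quad\text{for }n<r\le2,
\]
and let $i_r=|I_r|$ and $k_r=|K_r|$. Define $f:X\to\Z$ and $g:Y\to\Z$ by
\begin{equation}\label{eq:fg}
\phi_0(u)=\delta-1+f(u),\qquad\phi_0(v)=1-g(v),
\end{equation}
and let $P=\sum_Xf$ and $Q=\sum_Yg$. Then $\delta-F(\phi_0)=2-\frac Pa-\frac Qb$, so $h$ is given by \eqref{eq:long}. For $0\le r\le n$, $u\in X$ and $v\in Y$ we have
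\begin{equation}\label{eq:grad}
\begin{aligned}
\phi_r(u)-\phi_r(x)&=f(u)-1+\#\{1\le q\le r:u\notin I_q\},\\
\phi_r(y)-\phi_r(v)&=g(v)-1+\#\{1\le q\le r:v\notin K_q\}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:heights}
Let $\delta\ge2$. Then
\begin{equation}\label{eq:box}
0\le f\le\one_{I_1}+\one_{I_2},\qquad0\le g\le\one_{K_1}+\one_{K_2}.
\end{equation}
Moreover $f$ has a zero in $I_1\cap I_2$ and $g$ has a zero in $K_1\cap K_2$.
\end{lemma}

\begin{proof}
By \eqref{eq:grad}, the inequalities \eqref{eq:box} say exactly that $\phi_0,\dots,\phi_n$ are $1$-Lipschitz on the edges at $x$ and $y$.

The potential $\phi_n$ is optimal at some $t>0$. As $\nu_y^t(x)=0$, an optimal plan moves mass from $x$ to some $w\ne x$, and $(x,w)$ is tight for $\phi_n$. The neighbour $u$ of $x$ on a geodesic to $w$ therefore satisfies $\phi_n(u)-\phi_n(x)=-1$. By \eqref{eq:grad}, $f(u)=0$ and $u\in I_1\cap I_2$. The same argument, applied to the mass arriving at $y$, gives the zero of $g$.
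\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
\emph{Necessity.} Lemma \ref{lem:heights} gives $i_r,k_r\ge1$, $\;0\le P\le i_1+i_2-2$ and $0\le Q\le k_1+k_2-2$.

\emph{Sufficiency.} Let the parameters be given and put $\tau_r=1-\frac{i_r}a-\frac{k_r}b$. If $\tau_r\le0$ we replace $(i_r,k_r)$ by $(a,b)$. This keeps the parameters admissible and does not change the function \eqref{eq:long}. We may assume $\tau_1\ge\tau_2$. Let $t_r=(\tau_r)_+$, and let $n$ be the number of indices with $\tau_r>0$.

Take two disjoint stars, with centres $x,y$ and leaves $X=\{u_1,\dots,u_a\}$ and $Y=\{v_1,\dots,v_b\}$. Put
\[
I_r=\{u_1,\dots,u_{i_r}\},\qquad K_r=\{v_1,\dots,v_{k_r}\},\qquad S_r=\{x\}\cup I_r\cup(Y\setminus K_r).
\]
The bounds on $P$ and $Q$ allow us to choose integer-valued $f$ and $g$ which satisfy \eqref{eq:box} and $f(u_1)=g(v_1)=0$ and have sums $P$ and $Q$. Define $\phi_0$ by \eqref{eq:fg}, $\phi_0(x)=\delta$ and $\phi_0(y)=0$, and put $\phi_r=\phi_{r-1}-\one_{S_r}$ for $1\le r\le n$. Then \eqref{eq:tau} and \eqref{eq:grad} hold for $r\le n$. Between each $u\in X$ and each $v\in Y$ add a link of length
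\[
L(u,v)=\max_{0\le r\le n}\Delta_r(u,v),\qquad\text{where }\Delta_r(u,v)=\phi_r(u)-\phi_r(v).
\]
We have $\Delta_0\ge\delta-2\ge1$ and $\Delta_r\ge\Delta_0-2\ge-1$, so $L\ge1$ and $|\Delta_r|\le L$. Together with \eqref{eq:box}, this shows that $\phi_0,\dots,\phi_n$ are potentials. In particular $d(x,y)\ge\delta$, and equality holds because $L(u_1,v_1)=\delta-2$.

If $n=0$, all pairs in $X\times Y$ are tight for $\phi_0$, so $\phi_0$ is optimal at $t=0$. As $h$ is non-decreasing and bounded above by the constant $h_{\phi_0}=2-\frac Pa-\frac Qb$, it equals this constant.

Now let $n\ge1$ and $t\in[t_2,t_1]$. We use the monotone plan, also known as the north-west corner rule. Lay out the masses of $\nu_x^t$ along the interval $[0,1+t]$ in the order $x,u_1,\dots,u_a$, and those of $\nu_y^t$ in the order $v_b,\dots,v_1,y$. Let $\pi(w,w')$ be the length of the overlap of the subintervals belonging to $w$ and $w'$. In both orders $S_r$ is an initial segment, and
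\[
\nu_x^t(S_r)=t+\frac{i_r}a,\qquad\nu_y^t(S_r)=\tau_r+\frac{i_r}a.
\]
Hence every pair $(w,w')$ with $\pi(w,w')>0$ obeys two rules:
\begin{enumerate}[(1)]
\item if $w\in S_1$, then $w'\in S_1$;
\item if $n=2$ and $w'\in S_2$, then $w\in S_2$.
\end{enumerate}
For a pair in $X\times Y$, rule (1) says $\Delta_1\ge\Delta_0$, and for $n=2$ rule (2) says $\Delta_1\ge\Delta_2$. So every pair in $X\times Y$ obeying both rules has $L=\Delta_1$ and is tight for $\phi_1$.

If $\pi(x,v)>0$, then $v\in Y\setminus K_1$, and $(u_1,v)$ obeys both rules. Since $\phi_1(x)-\phi_1(u_1)=1$, the pair $(x,v)$ is tight as well. Likewise, if $\pi(u,y)>0$, then $u\in X\setminus I_1$, the pair $(u,v_1)$ obeys both rules, and $(u,y)$ is tight because $\phi_1(v_1)-\phi_1(y)=1$.

By Theorem \ref{thm:dual}, $h=h_{\phi_1}$ on $[t_2,t_1]$. So $h$ reaches its upper bound $h_{\phi_0}$ at $t_1$ and is constant from there on. If $n=2$, then $h\le h_{\phi_2}$ with equality at $t_2$, and since the slopes of $h$ are at most $2$ we get $h=h_{\phi_2}$ on $[0,t_2]$. Thus $h$ is the function \eqref{eq:long}.
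\end{proof}

\section{Idleness functions at distance two}\label{sec:two}

When $\delta=2$, the construction above can call for links of length $0$. Such a link amounts to identifying a vertex of $X$ with a vertex of $Y$, and each vertex can take part in only one identification. This is the source of the additional inequalities in part (iii).

\begin{proof}[Proof of Theorem \ref{main}(iii)]
\emph{Necessity.} We use the notation from the beginning of Section \ref{sec:long}. By Lemma \ref{lem:slopes}, $n\le1$. Let $Z=\{\phi_0=1\}$. Then $X\cap Z$ and $Y\cap Z$ are the zero sets of $f$ and $g$, and $\emptyset\ne X\cap Y\subset Z$.

Suppose $n=0$, and put $\alpha=|X\cap Z|$ and $\beta=|Y\cap Z|$. The potential $\phi_0$ is optimal at $t=0$. At least $\alpha-\beta$ vertices of $X\cap Z$ lie outside $Y$, and by tightness an optimal plan moves all their mass to $Y\setminus Z$. Hence $\frac{\alpha-\beta}a\le\frac{b-\beta}b$, or equivalently
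\begin{equation}\label{eq:hall0}
(a-b)\beta\le b(a-\alpha).
\end{equation}
Since $a-\alpha\le P$ and $\beta\ge\max\{1,b-Q\}$, this and Lemma \ref{lem:heights} give \eqref{eq:const}.

Suppose $n=1$, and write $S,I,K,i,k,\tau$ for $S_1,I_1,K_1,i_1,k_1,\tau_1$. We call $S$ and its complement the two \emph{sides}. Put
\[
\alpha_1=|I\cap Z|,\quad\alpha_2=|(X\setminus I)\cap Z|,\quad\beta_1=|(Y\setminus K)\cap Z|,\quad\beta_2=|K\cap Z|,
\]
so that the index $1$ refers to $S$ and the index $2$ to its complement. Lemma \ref{lem:heights} gives $\alpha_1,\beta_2\ge1$ and
\begin{equation}\label{eq:box2}
0\le f\le1+\one_I,\qquad0\le g\le1+\one_K,
\end{equation}
which implies \eqref{eq:PQ}. A common neighbour of $x$ and $y$ is counted by $\beta_1$ or by $\alpha_2$, so $\alpha_2+\beta_1\ge1$.

Take an optimal plan at $t=\tau$. The pairs it uses are tight for both $\phi_0$ and $\phi_0-\one_S$, so no mass changes sides. A vertex of $(X\cap Z)\setminus Y$ sends all its mass to vertices with $\phi_0\le0$. It sends none to $y$, since tightness would make it adjacent to $y$. So its mass goes to vertices of $Y\setminus Z$ on its own side. There are at least $\alpha_r-\beta_r$ such senders on side $r$, and this gives the first two inequalities of \eqref{eq:hall}. In the same way, a vertex of $(Y\cap Z\cap S)\setminus X$ receives nothing from $x$, and so receives all its mass from $I\setminus Z$. There are at least $\beta_1-\alpha_1$ such vertices, which gives the third inequality.

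\emph{Sufficiency.} We begin with the non-constant functions. Take disjoint stars with centres $x,y$ and sets of leaves $X,Y$ of sizes $a,b$. Choose $I\subset X$ and $K\subset Y$ of sizes $i$ and $k$, and put $S=\{x\}\cup I\cup(Y\setminus K)$. By \eqref{eq:PQ} there are integer-valued $f,g$ satisfying \eqref{eq:box2}, with sums $P,Q$, and with exactly $\alpha_r$ and $\beta_r$ zeros, respectively, on side $r$. Define $\phi_0$ by \eqref{eq:fg}, $\phi_0(x)=2$ and $\phi_0(y)=0$, and put $\phi_1=\phi_0-\one_S$ and $Z=\{\phi_0=1\}$.

On side $r$, identify $\min\{\alpha_r,\beta_r\}$ vertices of $X\cap Z$ with distinct vertices of $Y\cap Z$. At least one identification is made, so $d(x,y)=2$. Whenever $u\in X$ and $v\in Y$ lie on the same side and $\phi_0(u)>\phi_0(v)$, add a link of length $\phi_0(u)-\phi_0(v)$. Then $\phi_0$ and $\phi_1$ are potentials, and all linked pairs are tight. Fix $u_*\in I\cap Z$ and $v_*\in K\cap Z$.

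At $t=\tau$ the measures $\nu_x^t$ and $\nu_y^t$ give equal mass to $S$. We build a plan in four steps, none of which moves mass between the sides.
\begin{enumerate}[(1)]
\item Each vertex of $X\cap Y$ keeps its mass $\frac1a$.
\item The mass of $(X\cap Z)\setminus Y$ is sent to $Y\setminus Z$. There is room for it by the first two inequalities of \eqref{eq:hall}.
\item The vertices of $(Y\cap Z\cap S)\setminus X$ are filled from $I\setminus Z$. There is enough mass by the third inequality.
\item The remaining mass, which sits on $\{x\}\cup(X\setminus Z)$, is distributed arbitrarily within each side.
\end{enumerate}
All pairs of distinct vertices in $X\times Y$ used here are linked. A vertex receiving mass from $x$ either lies in $X\cap Y$, or lies in $(Y\cap S)\setminus Z$ and is linked to $u_*$. A vertex sending mass to $y$ lies in $X\setminus(S\cup Z)$ and is linked to $v_*$. So all pairs used are tight for $\phi_0$, and $h(\tau)=h_{\phi_0}(\tau)=h_{\phi_1}(\tau)$. Since $h\le\min\{h_{\phi_0},h_{\phi_1}\}$ and the slopes of $h$ lie in $\{0,1\}$, we conclude that $h=\min\{h_{\phi_0},h_{\phi_1}\}$, which is the required function.

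Now let $P,Q$ satisfy \eqref{eq:const}, and put $\alpha=\max\{1,a-P\}$ and $\beta=\max\{1,b-Q\}$. Then \eqref{eq:hall0} holds. For $P\le a-1$ it is the last condition of \eqref{eq:const}, and otherwise it follows from $(a-b)\beta\le(a-1)b$. Choose $f,g$ with values in $\{0,1,2\}$, with sums $P,Q$ and with exactly $\alpha,\beta$ zeros. Carry out the same construction with all vertices on one side and with $\phi_0$ alone. Steps (1), (2) and (4), with \eqref{eq:hall0} in place of \eqref{eq:hall}, give a plan at $t=0$ which uses only tight pairs. So $h$ is the constant $h_{\phi_0}=2-\frac Pa-\frac Qb$.
\end{proof}

\section{Applications to changes of slope and to regular graphs}\label{sec:app}

For edges in no triangle, the conditions of Theorem \ref{main}(i) decouple. Let
\[
R=\Big\{\frac ia-\frac kb:\ 1\le i\le a,\ 0\le k\le b-1\Big\}\cap\Big(-\infty,\frac1a\Big].
\]

\begin{lemma}\label{lem:free}
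For all $\tau_1\ge\tau_2$ in $R$ there is an edge with degrees $a,b$ and profile $\min\{t,\tau_1\}+\min\{t,\tau_2\}$. Moreover $\Lambda\subset R$, and $-\frac1\ell\in R$ if $b$ does not divide $a$.
\end{lemma}

\begin{proof}
Write $\tau_2=\frac ia-\frac kb$ and $\tau_1=\frac{i'}a-\frac{k'}b$ as in the definition of $R$. Let $m=0$ and $(i_2,k_2)=(i,k)$. Let $(i_1,k_1)$ and $(i_3,k_3)$ be the coordinatewise minimum and maximum of $(i,k)$ and $(i',k')$. Then $s_2=\tau_2$ and $s_1+s_3-s_2=\tau_1$. If the two points are comparable, then $\{s_1,s_3\}=\{\tau_1,\tau_2\}$. If not, $\tau_1\ge\tau_2$ forces $i<i'$ and $k>k'$, so $s_1=\frac ia-\frac{k'}b$ and $s_3=\frac{i'}a-\frac kb$. In both cases \eqref{eq:s} holds, and Theorem \ref{main}(i) provides the edge.

By B\'ezout's identity, every $\tau\in\frac1\ell\Z$ can be written as $\frac ia-\frac kb$ with $i\in\Z$ and $0\le k\le b-1$. If $\tau\le\frac1a$ then $i\le a$, and if $\tau>0$ then $i\ge1$. So $\Lambda\subset R$. If $b\nmid a$ and $\tau=-\frac1\ell$, then $k\neq0$ because $\ell>a$. Hence $\frac ia\ge\frac1b-\frac1\ell>0$, and again $\tau\in R$.
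\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:crit}]
Let $\delta=1$. If $b=1$, then all $k_r$ vanish, and \eqref{eq:s} forces $s_1=s_2=s_3=\frac1a$. If $b\ge2$, the condition is necessary by Remark \ref{rem:old}. It is sufficient by Lemma \ref{lem:free}, since $R$ contains $\Lambda$ and the non-positive number $\frac1a-\frac1b$.

For $\delta\ge2$, necessity can be read off from Theorem \ref{main}. For sufficiency when $\delta\ge3$, take $P=Q=0$. When $\delta=2$, the values $P=2a-2$ and $Q=2b-2$ satisfy \eqref{eq:const}, and every $\tau\in\Gamma$ is obtained with $\alpha_1=\beta_1=\beta_2=1$, $\alpha_2=0$, $P=a-1$ and $Q=b-2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sign}]
Suppose $t_2>0$. Then $\delta\neq2$. By Theorem \ref{main}, $h(0)=\frac ma$ if $\delta=1$, and
\[
h(0)=\frac{i_1+i_2-P}a+\frac{k_1+k_2-Q}b\ge\frac2a+\frac2b
\]
if $\delta\ge3$. So $\kappa_0<0$ implies $t_2=0$, which proves the first claim.

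Consider an edge with $b\mid a$ and $\kappa_0<0$. Then $\kappa_0\in\frac1a\Z$, so $\kappa=\kappa_0+t_1\le-\frac1a+\frac1a=0$. If $b\nmid a$, Lemma \ref{lem:free} with $\tau_1=\frac1a$ and $\tau_2=-\frac1\ell$ gives an edge with $\kappa_0=-\frac1\ell$ and $\kappa=\frac1a-\frac1\ell>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:reg}]
We first show that the table lists the profiles of type $(D,D,\delta)$.

Let $\delta=1$, and put $c_1=D(s_1+s_3-s_2)$ and $c_2=Ds_2$. These are integers, with $j_r=(c_r)_+$ and $N=m+c_1+c_2$. Conditions \eqref{eq:s} and \eqref{eq:m} imply
\[
c_2\le c_1\le1,\qquad0\le m\le D-2+c_2.
\]
Conversely, all such $c_1,c_2,m$ arise from $i_1=i_2=i_3=1$, $k_1=1-c_1$ and $k_2=k_3=1-c_2$. The three rows correspond to the cases $c_1\le0$, $\;c_2\le0<c_1$ and $c_2=1$.

For $\delta\ge2$ we have $N=2D-P-Q$. The rows with $\delta\ge3$ follow from Theorem \ref{main}(ii), where $i_r+k_r=D-j_r$ if $j_r>0$, and where we may take $i_r=k_r=D$ if $j_r=0$. The first row with $\delta=2$ follows from \eqref{eq:const}. In the second we have $i+k=D-j$, and \eqref{eq:hall} reduces to $\alpha_2\le k$ and $\beta_1\le i$. So \eqref{eq:PQ} gives
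\[
2j\le P+Q\le3D-j-5.
\]
The lower bound is attained for $(\alpha_1,\alpha_2,\beta_1,\beta_2)=(i,k,i,k)$ and the upper bound for $(1,0,1,1)$. Pass from the first quadruple to the second by lowering one entry by $1$ at a time. At each step the smallest admissible value of $P+Q$ rises by $1$, so all intermediate values occur.

Next we realise each of these profiles in a finite graph of maximum degree $D$. Suppose first that $\delta\ge2$ and the profile is constant. Take stars with leaves $u_1,\dots,u_D$ and $v_1,\dots,v_D$, and functions $f,g$ with values in $\{0,1,2\}$, with sums $P,Q$ and with $f(u_1)=g(v_1)=0$. For each $q$, link $u_q$ to $v_q$ with length $\delta-2+f(u_q)+g(v_q)$, identifying the two vertices if this number is $0$. The pairs $(u_q,v_q)$ are tight for the potential \eqref{eq:fg}, so it is optimal at $t=0$ and the profile is as required.

In the remaining cases we thin out our earlier constructions. All masses are multiples of $\frac1D$, so the transports can be chosen to move only multiples of $\frac1D$. Deleting links which these transports do not use keeps the potentials $1$-Lipschitz and the relevant pairs tight. It therefore preserves the profile, provided that $d(x,y)$ is unchanged.

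For $\delta=1$, this leaves every vertex other than $x,y$ with degree at most $2$. For $\delta=2$ the same is true, except that $u_*$ and $v_*$ each carry at most $j\le D-2$ further links, used by the mass of $x$ and of $y$ respectively.

For $\delta\ge3$ we have $D\ge3$. We keep the link $u_1v_1$ and the links used by the plans at $t_1$ and $t_2$. This suffices, since $h=h_{\phi_1}$ between these two values by concavity. All vertices other than $x,y,u_1,v_1$ now have degree at most $3$. Apart from the link $u_1v_1$, which neither plan uses, $u_1$ is linked only to $Y\setminus K_1$ and $v_1$ only to $X\setminus I_1$, and both sets have at most $D-1$ elements.

If one of the links used has length $1$, then $\delta=3$ and this link already ensures $d(x,y)=3$. We delete the link $u_1v_1$ and are done. Otherwise all links used have length at least $2$. We then merge the first edges of the links from $u_1$ to $Y\setminus K_1$ into a single edge $u_1u'$ and put $\phi_r(u')=\phi_r(u_1)-1$. Each of these links has $\Delta_r\in\{L-1,L\}$ for all $r\le n$, so the $\phi_r$ extend to potentials and tightness for $\phi_1$ is preserved. Now $u_1$ has degree $3$ and $u'$ has degree at most $D$. We treat $v_1$ symmetrically.

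Finally, given a finite graph of maximum degree $D$ which is not regular, take two copies of it and join each vertex of degree less than $D$ to its twin. This raises the minimum degree by $1$. It changes neither the distances within a copy nor the neighbourhoods of $x$ and $y$, so it preserves the profile. After finitely many repetitions the graph is $D$-regular.
\end{proof}

\section{Some open questions}\label{sec:open}

Theorem \ref{main} concerns a single pair of vertices. It does not say which profiles can be shared by all edges of one graph. Further obstructions do appear in that problem: the zero profile occurs at an edge of a $3$-regular graph by Corollary \ref{cor:reg}, but Hehl \cite{H2} proved that no $3$-regular graph has it at every edge. In the terminology of \cite{BCLMP}, no $3$-regular graph is bone idle. Which of the $6D-8$ profiles occur at every edge of some $D$-regular graph?

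The graphs constructed here have little symmetry in general. Which entries of the table in Corollary \ref{cor:reg} occur in vertex-transitive graphs?

\end{document}
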